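\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem*{remark}{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\bN}{\mathbf N}
\newcommand{\cE}{\mathcal E}
\newcommand{\I}{\mathbf 1}
\newcommand{\dens}{\operatorname{dens}}
\title{An Entropy Criterion for the Counting Problem in Ergodic Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
For $f\in L^1_+(\mu)$ let
$$\bN_n(f)(x)=\#\left\{k\ge1:\frac{f(T^kx)}{k}>\frac1n\right\}.$$
Assani, Buczolich and Mauldin proved that $\sup_n\bN_n(f)/n$ is not of weak type $(1,1)$. We determine, up to absolute constants, its largest weak $L^1$ norm over the functions with any prescribed distribution. The answer is the entropy of the masses of the dyadic level sets. Finite entropy is necessary and sufficient for $\bN_n(f)/n$ to converge a.e.\ for all functions with that distribution. We also prove that $\bN_n(f)=o(n\log\log n)$ a.e.\ for every $f\in L^1_+$, and that this rate is best possible.
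\end{abstract}

\section{Introduction}

Let $T$ be an invertible ergodic measure preserving transformation of a nonatomic Lebesgue probability space $(X,\mathcal B,\mu)$. For $f\in L^1_+(\mu)$ put
$$\bN_n(f)(x)=\#\left\{k\ge 1:\frac{f(T^kx)}k>\frac1n\right\},\qquad
\bN^*(f)=\sup_{n\ge1}\frac{\bN_n(f)}n .$$
Each $\bN_n(f)$ is finite a.e.\ by the ergodic theorem. We write $g\sim f$ when $g$ and $f$ have the same distribution, and $\log$ is taken in base $2$. Our subject is the following question.

\medskip\noindent{\bf Distribution Problem I.}
{\em For which $f\in L^1_+(\mu)$ is $\bN^*(g)$ finite a.e.\ for every $g\sim f$?}
\medskip

The operator $\bN^*$ is due to Assani \cite{A1,A2}. He proved that $\bN_n(f)/n\to\int f\,d\mu$ a.e.\ when $f\in L\log L$, and also when the functions $f\circ T^k$ are independent. Assani, Buczolich and Mauldin \cite{ABM1} (see also \cite{ABM2}) showed that no weak type $(1,1)$ inequality holds for $\bN^*$, so that integrability is not enough. Demeter and Quas \cite{DQ} then obtained a.e.\ finiteness on $L\log\log L$, whereas the examples of \cite{ABM1} only reach classes near $L\log\log\log L$. The Lorentz spaces $L^{1,q}$, $q<1$, were treated in \cite{CLM}, and spaces of logarithmic type in \cite{CD}. These works give sufficient conditions. To find the exact one we solve a quantitative problem.

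\medskip\noindent{\bf Distribution Problem II.}
{\em Given $f\in L^1_+(\mu)$ and $\lambda>0$, how large can $\mu\{\bN^*(g)>\lambda\}$ be for $g\sim f$?}
\medskip

For $j\in\Z$ let $E_j=\{2^j\le f<2^{j+1}\}$ and $a_j=\int_{E_j}f\,d\mu$. The {\em entropy} of $f$ is
$$\cE(f)=\sum_{j:\,a_j>0}a_j\log\frac{2\|f\|_1}{a_j}\in[0,\infty].$$
Write $f^{[\lambda]}=f\,\I_{\{f>\lambda\}}$. Here is the main result.

\begin{theorem}\label{th1}
There is an absolute constant $c>0$ such that for every $f\in L^1_+(\mu)$ and every $\lambda>0$
\begin{equation}\label{main1}
c\min\left\{1,\frac{\cE(f^{[\lambda]})}\lambda\right\}
\le\sup_{g\sim f}\mu\{\bN^*(g)>\lambda\}
\le 12\,\frac{\cE(f^{[\lambda/2]})}\lambda .
\end{equation}
Moreover,
\begin{equation}\label{main2}
c\,\cE(f)\le\sup_{g\sim f}\,\sup_{\lambda>0}\lambda\cdot\mu\{\bN^*(g)>\lambda\}\le 6\,\cE(f).
\end{equation}
\end{theorem}

The main theorem of \cite{ABM1} amounts to the unboundedness of the middle term of \eqref{main2} on the unit ball of $L^1$. Theorem \ref{th1} evaluates this term at each $f$. Its upper bounds come from summing weak type estimates over the sets $E_j$, which is the method of Demeter and Quas. The lower bounds are the new part. They show that this summation loses only a constant factor, whatever the masses $a_j$ are and wherever the occupied levels $j$ lie. The first problem is settled as a consequence.

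\begin{theorem}\label{th2}
Let $f\in L^1_+(\mu)$. If $\cE(f)<\infty$, then $\bN_n(g)/n\to\int f\,d\mu$ a.e.\ for every $g\sim f$. If $\cE(f)=\infty$, then there is $g\sim f$ with $\limsup_n\bN_n(g)/n=\infty$ a.e.
\end{theorem}

Since the entropy does not see the position of the levels, this criterion is not equivalent to any Orlicz condition. The passage to some $g\sim f$ cannot be avoided, in view of Assani's theorem for independent variables. A second consequence concerns return times.

\begin{definition}
A function $g\in L^1_+(\mu)$ has the {\em Return Times for the Tail Property} if $\mu$-a.e.\ $x$ satisfies the following. For every probability preserving system $(Y,\mathcal G,\nu,U)$ and every $\varphi\in L^1(\nu)$, we have $g(T^nx)\varphi(U^ny)/n\to0$ for $\nu$-a.e.\ $y$.
\end{definition}

\begin{theorem}\label{th3}
Let $f\in L^1_+(\mu)$. Every $g\sim f$ has the Return Times for the Tail Property if and only if $\cE(f)<\infty$.
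\end{theorem}

In Section \ref{sec4} we sharpen the theorem of \cite{ABM1} in another direction, assuming only integrability. We show that the weak type $(1,1)$ constant of $\max_{n\le K}\bN_n(f)/n$ has exact order $\log\log K$, that
$$\bN_n(f)(x)=o(n\log\log n)\quad\text{a.e.\ for every }f\in L^1_+(\mu),$$
and that no smaller rate is valid.

\section{Proof of Theorem \ref{th1}}\label{sec2}

We will use without comment that $\bN_n(f)$ is monotone in $f$ and additive over functions with disjoint supports. For a sequence $\phi\ge0$ on $\Z$, the function $\bN_n(\phi)$ is defined with $Tx=x+1$. Intervals are intervals of integers, $|A|$ is the cardinality of $A$, and $\dens$ is the density of a periodic set. A grid interval of level $s\ge0$ is one of the form $[i2^s,(i+1)2^s)$.

If $f=\sum_j2^j\I_{E_j}$, then $2^{-m}\bN_{2^m}(f)$ is essentially the sum over $j$ of the ergodic averages of $2^j\I_{E_j}$ of length $2^{m+j}$. We first study a model in which these averages are replaced by conditional expectations.

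\subsection{Basic systems}

Fix a power of two $L$ and a nonempty set $P\subset I_0=[0,L)$. A {\em node} is a grid interval contained in $I_0$ which meets $P$. Let $\omega=(\omega_\tau)_{\tau\in\Z}$ be independent fair coins with values in $\{0,1\}$, and let $\mathcal F_\tau$ be generated by the coins of index at most $\tau$.

A {\em system} on a node $I=[x,x+D)$ is a pair of random variables
$$J\in P\cap I,\qquad t\in\{0,\dots,D-1\},$$
which depend only on the coins with index in $[x,x+2D)$. Its {\em gain} is
$$G(\omega)=\sum_{p\in P}M^p_{t(\omega)+p}(\omega),\qquad\text{where }M^p_\tau=\PP(J=p\mid\mathcal F_\tau).$$
We do not require $t$ to be a stopping time. The {\em rank} $\rho(I)$ is the largest integer $r$ for which some system on $I$ satisfies
\begin{equation}\label{rank}
\E\min(G,r)\ge r/8 .
\end{equation}
It is finite because $G\le|P|$. It is at least $8$ because a constant $J$ gives $G=1$. If \eqref{rank} holds for $r$, it holds for all smaller positive $r$. A system on $I$ is also a system on any larger node, so $\rho$ is monotone under inclusion.

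The next lemma joins well separated systems. Its tests adapt an idea from \cite{ABM1}: a gain proportional to $2^l$ occurs with probability about $2^{-l}$, and nested time windows allow many such gains to be collected at once. Here the tests also select one of the given systems, whose gain is then added in full.

\begin{lemma}\label{join}
Let $u,r\ge1$ be integers. Suppose that a node $K$ contains $2^{u+1}$ nodes of level $s$ and rank at least $r$, which lie in distinct grid intervals of level $s+4^u$. Then $\rho(K)\ge r+u$.
\end{lemma}

\begin{proof}
Put $b=2^u$ and $D=2^s$. Keeping every second node, we obtain nodes $I_i=[x_i,x_i+D)$, $1\le i\le b$, with $x_{i+1}-x_i\ge2^{b^2}D$. On $I_i$ choose a system $(J_i,t_i)$ whose gain $G_i$ satisfies \eqref{rank}. Set
$$w_i=2D(u+1)^{b-1-i},\qquad 0\le i\le b-1 .$$
Then $uw_i=w_{i-1}-w_i$ and $w_0\le 2Db^{b-1}\le2^{b^2}D$.

Let $\theta_0=0$. For $i=1,\dots,b-1$ in turn, {\em test $i$} consists of the $u$ coins with indices
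$$x_i+\theta_{i-1}+lw_i-1,\qquad l=1,\dots,u .$$
Let $l_i\in\{0,\dots,u\}$ be the length of the initial run of ones among them, and put $\theta_i=\theta_{i-1}+l_iw_i$. We have
\begin{equation}\label{theta}
0\le\theta_k-\theta_i\le w_i-w_k\le w_i-2D\qquad(0\le i\le k\le b-1).
\end{equation}
In particular, test $i$ reads coins in $[x_i,x_i+w_0)\subset[x_i,x_{i+1})$, at places determined by the earlier tests. Hence the $l_i$ are independent, with $\PP(l_i=l)=2^{-l-1}$ for $l<u$ and $\PP(l_i=u)=1/b$.

Let $\kappa$ be the first $i$ with $l_i=u$. If there is none, let $\kappa=b$ and $\theta_b=\theta_{b-1}$. Define
$$\omega'_\tau=\omega_{\tau+\theta_\kappa},\qquad J=J_\kappa(\omega'),\qquad t=\theta_\kappa+t_\kappa(\omega').$$
The selected system reads the coins of $\omega$ in $[x_\kappa+\theta_\kappa,\,x_\kappa+\theta_\kappa+2D)$. These come after all coins of the tests $i\le\kappa$, so they are still independent and fair when the outcomes of those tests are given. By \eqref{theta} we have $t<w_0\le|K|$, and all coins used lie in $[x_1,x_b+w_0)$. Thus $(J,t)$ is a system on $K$.

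To estimate its gain, fix $\omega$. Let $i<\kappa$, $p\in P\cap I_i$ and $\tau=t(\omega)+p$. By \eqref{theta},
$$x_i+\theta_i\le\tau\le x_i+\theta_i+w_i-2 .$$
So the coins of index at most $\tau$ include the tests before $i$ and exactly the first $l_i$ coins of test $i$. Given these coins, the remaining $u-l_i$ coins of test $i$ are all ones with probability $2^{l_i-u}$, and in that case system $i$ is run on later coins. Therefore
$$M^p_\tau(\omega)=2^{l_i-u}\,\PP(J_i=p).$$
Next let $p\in P\cap I_\kappa$ and $\tau=t(\omega)+p$. Now $\tau\ge x_\kappa+\theta_\kappa$, so the coins of index at most $\tau$ determine $\kappa$ and $\theta_\kappa$. Since $\tau-\theta_\kappa=t_\kappa(\omega')+p$, the value $M^p_\tau(\omega)$ is the term of $G_\kappa(\omega')$ belonging to $p$. Summing over $p$ gives
$$G=Z+G_\kappa(\omega'),\qquad Z=\sum_{i<\kappa}2^{l_i-u}.$$
Consequently $\E\min(G,r+u)\ge\E\min(Z,u)+r/8$.

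It remains to show that $\E\min(Z,u)\ge u/8$. For $i\le b-1$ put $\xi_i=2^{l_i-u}\I_{\{l_i<u\}}$ and $Z_i=\xi_i\I_{\{\kappa\ge i\}}$. Then $Z=\sum Z_i$, $\xi_i\le1/2$ and $\E\xi_i=u/(2b)$. By independence,
$$\E Z=\frac u{2b}\sum_{i=1}^{b-1}\Big(1-\frac1b\Big)^{i-1}
=\frac u2\Big(1-\Big(1-\frac1b\Big)^{b-1}\Big)\ge\frac u4$$
and
$$\E Z^2\le\sum_i\E\Big[Z_i\Big(\frac12+2\sum_{k>i}\xi_k\Big)\Big]\le\Big(\frac12+u\Big)\E Z\le\frac{3u}2\,\E Z .$$
As $\min(z,u)\ge z-z^2/(4u)$, we get $\E\min(Z,u)\ge\frac58\E Z\ge u/8$.
\end{proof}

\subsection{Systems of large rank}

Lemma \ref{join} demands a great deal of separation, and $P$ is arbitrary. Nevertheless it forces the rank to be of order at least $\log|P|$. This is a statement in the spirit of the metric Ramsey theorems of \cite{BLMN}. We prove it by showing that a point of $P$ can be located with a bounded number of bits per unit of rank.

\begin{lemma}\label{count}
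If $R=\rho(I_0)$, then $|P|\le2^{36R}$.
\end{lemma}

\begin{proof}
The {\em successor} of a node $I$ is the smallest node $K\supset I$, if there is one, such that
$$d:=\rho(K)-\rho(I)\ge1\quad\text{and}\quad \operatorname{level}(K)-\operatorname{level}(I)\le16^d .$$
We call $d$ the {\em jump} of $I$. We say that a node $I\subset K$ is {\em slow in $K$} if it has no successor contained in $K$.

\smallskip\noindent{\em Claim.} Let $u\in\{1,2,4,\dots\}$ and $\rho(K)<r+u$. For each $s$, at most $64^u$ nodes of level $s$ and rank $r$ are slow in $K$.
\smallskip

By Lemma \ref{join}, the nodes in question are covered by at most $2^{u+1}$ nodes $K'\subset K$ of level at most $s+4^u$. We may assume that each $K'$ contains one of them. If $u=1$, each $K'$ contains at most $16$ nodes of level $s$, and the claim follows. If $u\ge2$, then $4^u=16^{u/2}$, so slowness forces $\rho(K')<r+u/2$. Induction on $u$ now gives the bound $2^{u+1}64^{u/2}\le64^u$. This proves the claim.

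Fix $K$ and $d\ge1$, and consider the nodes with successor $K$ and jump $d$. They have rank $\rho(K)-d$ and at most $16^d$ possible levels, and each is slow in one of the two halves of $K$. Apply the claim to these halves, with $u$ the power of two in $(d,2d]$. The number of such nodes is at most
\begin{equation}\label{pred}
2\cdot16^d\cdot64^{2d}\le2^{17d}.
\end{equation}

Given $p\in P$, start from $\{p\}$ and pass to successors until a node $K$ without a successor is reached. The jumps $d_1,\dots,d_k$ have sum at most $R$. There are $2^R$ such sequences of positive integers, including the empty one. By \eqref{pred}, the node $K$ and the sequence leave at most $2^{17R}$ possibilities for $p$.

Finally, $K$ is slow in $I_0$, its rank lies in $[1,R]$, and its level is at most $\sum16^{d_i}\le16^R$. By the claim, with $u$ the power of two in $(R,2R]$, there are at most $R(16^R+1)64^{2R}\le2^{18R}$ possibilities for $K$. Hence $|P|\le2^{R+17R+18R}$.
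\end{proof}

\subsection{$S$-blocks}

We now turn systems into periodic sequences with prescribed levels. From here on, $\gamma=2^{-12}$.

\begin{lemma}\label{block}
Let $m\in\Z$, let $L$ be a power of two and let $\emptyset\ne S\subset[m,m+L)$. There is a periodic sequence $\phi:\Z\to\{0\}\cup\{2^j:j\in S\}$ of mean $2^m$, called an $S$-block, such that
$$\dens\left\{x:\max_{2^L\le n\le4^{L+|m|}}\frac{\bN_n(\phi)(x)}n>\gamma\,2^m\log(2|S|)\right\}\ge\frac1{32}.$$
\end{lemma}

\begin{proof}
Take $P=\{m+L-1-j:j\in S\}$ and $R=\rho(I_0)$. Then $R\ge8$, and $\log(2|S|)\le37R$ by Lemma \ref{count}. Choose a system $(J,t)$ on $I_0$ with $\E\min(G,R)\ge R/8$. It satisfies $\PP(G>R/16)\ge1/16$.

Put $q=L+|m|$ and $Q=q+2L$. Realize the coins as binary digits of $x\in\Z$:
$$\omega_\tau(x)=\lfloor x/2^{Q-1-\tau}\rfloor\bmod2,\qquad0\le\tau<2L .$$
Probability becomes density, and conditioning on $\mathcal F_\tau$ becomes averaging over the grid interval of level $Q-1-\tau$ containing $x$. The function $j(x)=m+L-1-J(x)\in S$ is constant on grid intervals of level $q$. Set $\phi(x)=2^{j(x)}$ if $2^{j(x)-m}$ divides $x$, and $\phi(x)=0$ otherwise. Since $0\le j(x)-m<q$, the mean of $\phi$ on each of these intervals is $2^m$.

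Fix $x$ and let $n=2^{q+L-m-t(x)}$. Then $2^L\le n\le4^{L+|m|}$ and $n2^m\ge4$. For $j\in S$ and $p=m+L-1-j$ we have
$$n2^j=2^{Q-1-(t(x)+p)}\ge2^q .$$
The grid interval of this length containing $x$ therefore has exactly
$$n2^j\cdot M^p_{t(x)+p}(x)\cdot2^{m-j}$$
points $y$ with $\phi(y)=2^j$, and they all satisfy $|y-x|<n2^j$. Summing over $j$,
$$\#\{y:|y-x|<n\phi(y)\}\ge n2^mG(x).$$
If $G(x)>R/16$, the right side exceeds $2$. After discarding $y=x$ we find, on one side of $x$, at least
$$\tfrac14n2^mG(x)>\tfrac1{64}n2^mR\ge\gamma\,n2^m\log(2|S|)$$
such points. One of the two sides works for a periodic set of $x$ of density at least $1/32$. If it is the right side we are done. Otherwise replace $\phi(x)$ by $\phi(-x)$.
\end{proof}

Blocks are copied into $X$ by means of a tower.

\begin{lemma}\label{tower}
Let $\phi_1,\dots,\phi_N\ge0$ be periodic sequences, let $\beta_k\ge0$ with $\sum\beta_k\le1$, and let $\mathcal N$ be a finite set of positive integers. There is a simple function $h\ge0$ on $X$ such that for all $v,\lambda>0$
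\begin{align*}
\mu\{h=v\}&\le\sum_k\beta_k\dens\{\phi_k=v\},\\
\mu\Big\{\max_{n\in\mathcal N}\frac{\bN_n(h)}n>\lambda\Big\}
&\ge\frac12\sum_k\beta_k\dens\Big\{\max_{n\in\mathcal N}\frac{\bN_n(\phi_k)}n>\lambda\Big\}.
\end{align*}
\end{lemma}

\begin{proof}
Let $H$ be a common period exceeding $\max\mathcal N\cdot\max_k\|\phi_k\|_\infty$. Rohlin's lemma gives a tower of height $3H$ and measure at least $3/4$. In its base $B$ choose disjoint sets $B_k$ of measure $\beta_k\mu(B)$. Put $h(T^ix)=\phi_k(i)$ for $x\in B_k$ and $0\le i<3H$, and $h=0$ elsewhere. The first inequality is clear. For $x\in B_k$, $0\le i<2H$ and $n\in\mathcal N$ we have $\bN_n(h)(T^ix)=\bN_n(\phi_k)(i)$. This gives the second, since $2H\mu(B)\ge1/2$.
\end{proof}

\subsection{Prescribed distributions}

Let $a^*_1\ge a^*_2\ge\cdots$ be the nonzero masses $a_j$ of $f$ in decreasing order, and put
$$\cE^*(f)=\sum_ka_k^*\log(2k).$$
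This is the minimum of $\sum_ja_j\log(2\sigma(j))$ over the injections $\sigma$ of $\{j:a_j>0\}$ into the positive integers.

\begin{lemma}\label{entropy}
Let $f,f'\in L^1_+(\mu)$ have disjoint supports. Then
\begin{enumerate}
\item[(a)] $\cE^*(f)\le\cE(f)\le2\cE^*(f)$;
\item[(b)] $\cE^*(f+f')\le2\cE^*(f)+2\cE^*(f')$;
\item[(c)] $\cE^*(f)\le2\|f\|_\infty\,\mu\{f>0\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $p_k=a_k^*/\|f\|_1$. The first half of (a) follows from $p_k\le1/k$. Since $\sum1/(2k^2)\le1$, Jensen's inequality gives $\sum p_k\log(1/p_k)\le\sum p_k\log(2k^2)$, which yields the second half.

For (b), note that the masses of $f$ and $f'$ add. Take minimizing injections $\sigma,\sigma'$, extended by $\infty$, and use $\min(2\sigma-1,2\sigma')$ together with $\log(4k)\le2\log(2k)$.

For (c), number the occupied levels from the top down. On the $k$th one $f\le\min(1,2^{2-k})\|f\|_\infty$, and $\min(1,2^{2-k})\log(2k)\le2$.
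\end{proof}

Lemma \ref{block} says nothing about how an $S$-block shares its mass among the levels. We get around this by using up the levels of $f$ one at a time. Write $f_S=\sum_{j\in S}f\I_{E_j}$.

\begin{lemma}\label{exhaust}
Let $\lambda>0$, and let $S$ be a finite set of levels $j$ with $a_j>0$ and $2^j\ge\lambda/\gamma$. There is $h:X\to\{0\}\cup\{2^j:j\in S\}$ such that $\mu\{h=2^j\}\le\mu(E_j)$ for $j\in S$ and
$$\mu\{\bN^*(h)>\lambda\}\ge\frac1{64}\min\left\{1,\frac{\gamma\,\cE^*(f_S)}{4\lambda}\right\}.$$
\end{lemma}

\begin{proof}
Put $a_j'=2^j\mu(E_j)\ge a_j/2$, $N=|S|$ and $S_N=S$. We proceed for $k=N,N-1,\dots,1$, given a set $S_k\subset S$ with $k$ elements.

Let $m_k$ be the least integer with $\gamma2^{m_k}\log(2k)\ge\lambda$. Then $m_k\le\min S$, so Lemma \ref{block}, with $L$ large, provides an $S_k$-block $\phi_k$ of mean $2^{m_k}$. The numbers
$$\pi_k(j)=2^{j-m_k}\dens\{\phi_k=2^j\}$$
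form a probability vector supported in $S_k$. Let $\alpha_k\ge0$ be the largest number such that
$$\sum_{i=k}^N\alpha_i\pi_i(j)\le a'_j\quad\text{for all }j\in S_k .$$
Equality holds for some $j_k\in S_k$. Put $S_{k-1}=S_k\setminus\{j_k\}$.

At the end, $\sum_i\alpha_i\pi_i(j)=a_j'$ for every $j\in S$. Since $\pi_i$ is supported in $\{j_1,\dots,j_i\}$,
$$\sum_i\alpha_i\log(2i)\ge\sum_{i,k}\alpha_i\pi_i(j_k)\log(2k)=\sum_ka'_{j_k}\log(2k)\ge\frac12\cE^*(f_S).$$
By the minimality of $m_k$,
$$\beta:=\sum_k\alpha_k2^{-m_k}\ge\frac\gamma{2\lambda}\sum_k\alpha_k\log(2k)\ge\frac{\gamma\,\cE^*(f_S)}{4\lambda}.$$
Apply Lemma \ref{tower} with $\beta_k=\alpha_k2^{-m_k}/\max(1,\beta)$, and with $\mathcal N$ containing all the times $n$ used by the blocks. We obtain
$$\mu\{h=2^j\}\le2^{-j}\sum_k\alpha_k\pi_k(j)=\mu(E_j)\qquad(j\in S)$$
and $\mu\{\bN^*(h)>\lambda\}\ge\min(1,\beta)/64$.
\end{proof}

We need one fact about rearrangements. If $h\ge0$ is finite a.e.\ and $\mu\{h>v\}\le\mu\{f>v\}$ for all $v>0$, then
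\begin{equation}\label{major}
\text{there is }g\sim f\text{ with }g\ge h\text{ a.e.}
\end{equation}
Indeed, by Ryff's theorem \cite[Chapter 2, \S7]{BS}, $h=h^*\circ\sigma$ a.e., where $h^*$ is the decreasing rearrangement and $\sigma:X\to(0,1)$ is measure preserving. Take $g=f^*\circ\sigma$. This applies in particular when the nonzero values of $h$ are powers of two and $\mu\{h=2^j\}\le\mu(E_j)$ for all $j$.

\begin{proof}[Proof of Theorem \ref{th1}]
Let $\Lambda=\sup_{g\sim f}\mu\{\bN^*(g)>\lambda\}$, and let $F$ be the restriction of $f$ to the union of the $E_j$ with $2^j\ge\lambda/\gamma$. Apply Lemma \ref{exhaust} and \eqref{major} to the levels carrying the $N$ largest masses of $F$, and let $N$ increase. This gives
$$\Lambda\ge\frac1{64}\min\left\{1,\frac{\gamma\,\cE^*(F)}{4\lambda}\right\}.$$
For $v>\lambda$, the constant sequence $\phi=v$ has $\bN_n(\phi)/n>\lambda$ when $n$ is large. Lemma \ref{tower} with $\beta_1=\mu\{f\ge v\}$, followed by \eqref{major}, gives $\Lambda\ge\frac12\mu\{f\ge v\}$. Hence $\Lambda\ge\frac12\mu\{f>\lambda\}$. Since $f^{[\lambda]}-F\le2\lambda/\gamma$, Lemma \ref{entropy} shows that
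$$\cE(f^{[\lambda]})\le4\cE^*(F)+16\gamma^{-1}\lambda\,\mu\{f>\lambda\}.$$
The lower bound in \eqref{main1} follows.

Lemma \ref{entropy} also gives $\cE^*(f)\le4\lambda+2\cE(f^{[\lambda]})$. So if $\lambda\le\cE^*(f)/8$, then $\cE(f^{[\lambda]})\ge2\lambda$ and $\Lambda\ge c$. Letting $\lambda\uparrow\cE^*(f)/8$ and decreasing $c$, we get the lower bound in \eqref{main2}.

For the upper bounds we follow the method of \cite{DQ} and write out the summation argument of Stein and N.~Weiss \cite{SW}. As the entropy depends only on the distribution, we may take $g=f\neq0$. We have $\bN^*(f)\le\sum_jh_j$, where
$$h_j=2^{j+1}\sup_N\frac1N\sum_{k=1}^N\I_{E_j}\circ T^k .$$
The maximal ergodic theorem gives $\mu\{h_j>v\}\le2a_j/v$. Put $v_j=\lambda a_j/(2\|f\|_1)$, so that $\sum v_j=\lambda/2$. If $\sum h_j>\lambda$, then either some $h_j>\lambda$, or $\sum_j(\min(h_j,\lambda)-v_j)^+>\lambda/2$. Therefore
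$$\mu\{\bN^*(f)>\lambda\}\le\frac{2\|f\|_1}\lambda+\frac2\lambda\sum_{j:\,a_j>0}\int_{v_j}^\lambda\frac{2a_j}v\,dv\le\frac{6\,\cE(f)}\lambda .$$
This completes \eqref{main2}. Since $\bN^*(f)\le\lambda/2+\bN^*(f^{[\lambda/2]})$, it also completes \eqref{main1}.
\end{proof}

\begin{remark}
We have not been able to consult the text of \cite{CD}. As we recall it, its main estimate bounds the weak $L^1$ norm of $\bN^*(f)$ by a multiple of
$$\int_0^1\sup_{s\le y}\big(sf^*(s)\big)\Big(1+\log^+\log^+\log^+\frac1y\Big)\frac{dy}y .$$
An estimate of this form is incompatible with \eqref{main2}. If $f=2^j$ on a set of measure $2^{-j}/L$ for $1\le j\le L$, and $f=0$ elsewhere, the integral is $O(\log\log L)$, while $\cE(f)=\log(2L)$. No result of \cite{CD} is used here.
\end{remark}

\section{Proofs of Theorems \ref{th2} and \ref{th3}}

\subsection{Proof of Theorem \ref{th2}}

\begin{proof}
Suppose that $\cE(f)<\infty$. It is enough to treat $g=f$. For a measurable set $E$ and $v>0$, Birkhoff's theorem gives
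$$\frac{\bN_n(v\I_E)}n=\frac1n\sum_{1\le k<nv}\I_E\circ T^k\to v\mu(E)\quad\text{a.e.}$$
Convergence to the integral follows for simple functions by additivity, and then for bounded functions by monotonicity. Thus, with $f_m=f\I_{\{f\ge2^m\}}$,
$$\limsup_n\Big|\frac{\bN_n(f)}n-\int f\,d\mu\Big|\le\bN^*(f_m)+\|f_m\|_1\quad\text{a.e.}$$
Now $\cE(f_m)\le\sum_{j\ge m}a_j\log(2\|f\|_1/a_j)\to0$. By \eqref{main2} the right side tends to zero in measure, so the left side vanishes a.e.

Suppose next that $\cE(f)=\infty$. By Lemma \ref{entropy}, $\cE^*(f_m)=\infty$ for every $m$. We can therefore choose pairwise disjoint finite sets $S_1,S_2,\dots$ of occupied levels such that $2^j\ge k/\gamma$ on $S_k$ and $\cE^*(f_{S_k})\ge4k/\gamma$. Lemma \ref{exhaust} gives functions $h_k$ with
$$\mu\{\bN^*(h_k)>k\}\ge1/64 .$$
As $\sum_k\mu\{h_k>0\}\le1$, at almost every point only finitely many $h_k$ are nonzero. The function $h=\sup_kh_k$ satisfies $\mu\{h=2^j\}\le\mu(E_j)$ for all $j$. By \eqref{major} there is $g\sim f$ with $g\ge h$. Then $\bN^*(g)=\infty$ on a set of measure at least $1/64$.

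Each $\bN_n(g)$ is finite a.e., so $A=\{\limsup_n\bN_n(g)/n=\infty\}$ has positive measure. Directly from the definition,
\begin{equation}\label{inv}
\bN_n(g)(Tx)\ge\bN_n(g)(x)-1 .
\end{equation}
Hence $TA\subset A$, and $\mu(A)=1$ by ergodicity.
\end{proof}

\begin{remark}
The criterion also decides every Orlicz class. Numbering the levels $j\ge0$ in their natural order shows that $\cE(f)<\infty$ on $L\log\log L$. Conversely, let $\psi\ge1$ be nondecreasing with $\liminf_{v\to\infty}\psi(v)/\log\log v=0$. Choose disjoint intervals $[L_k,2L_k)$ with $\psi(4^{L_k})\le2^{-k}\log L_k$. For $j\in[L_k,2L_k)$ let $f=2^j$ on a set of measure $2^{-j}/(L_k\log L_k)$, and let $f=0$ elsewhere. Then $\int f\psi(f)\,d\mu\le1$ and $\cE(f)=\infty$. On the other hand, placing the masses $2^{-k}$ on sufficiently sparse levels gives a function of finite entropy with $\int f\psi(f)\,d\mu=\infty$, for any given $\psi$ tending to infinity.
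\end{remark}

\subsection{Proof of Theorem \ref{th3}}

\begin{proof}
We use Theorem 8 of \cite{A1}, in the form quoted in \cite{ABM1}. Let $c_n\ge0$ and $c_n/n\to0$. Then $\sup_n\frac1n\#\{k:c_k/k>1/n\}$ is finite if and only if $c_n\varphi(U^ny)/n\to0$ a.e.\ for every probability preserving system $(Y,\mathcal G,\nu,U)$ and every $\varphi\in L^1(\nu)$.

For $g\in L^1_+(\mu)$ this applies to $c_n=g(T^nx)$ for a.e.\ $x$. So $g$ has the Return Times for the Tail Property exactly when $\bN^*(g)<\infty$ a.e. Theorem \ref{th2} finishes the proof.
\end{proof}

\section{The counting problem and growth rates in $L^1$}\label{sec4}

The ergodic sums of an integrable function grow linearly, while $\bN_n(f)$ may grow faster. To see how much faster, we show that $\bN_n(f)/n$ has an exponentially small tail on the set where the Hardy--Littlewood maximal function is bounded. The moment computation is the familiar one behind the John--Nirenberg inequality for Carleson families of intervals.

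\begin{lemma}\label{moment}
Let $\phi\ge0$ be finitely supported on $\Z$ and let $\lambda>0$. There is a set $\Omega$ with $|\Omega|\le2\|\phi\|_1/\lambda$ such that for all positive integers $n$ and $q$
$$\#\left\{x\notin\Omega:\frac{\bN_n(\phi)(x)}n>4q\lambda\right\}\le2^{-q}\,\frac{\|\phi\|_1}\lambda .$$
\end{lemma}

\begin{proof}
Let $\Omega$ be the union of the intervals on which the mean of $\phi$ exceeds $\lambda$. A minimal subcover covers each point at most twice, which gives the bound for $|\Omega|$.

Fix $n$ and put $Q_y=\{x:0<y-x<n\phi(y)\}$, so that $|Q_y|\le n\phi(y)$. Let $Y=\{y:Q_y\not\subset\Omega\}$. Outside $\Omega$, the function $\bN_n(\phi)/n$ equals
$$F=\frac1n\sum_{y\in Y}\I_{Q_y}.$$
For $y,y'\in Y$ write $y'\prec y$ if $Q_{y'}$ meets $Q_y$ and $|Q_{y'}|\le|Q_y|$. All $y'\prec y$ lie in $[y-|Q_y|,y+|Q_y|)$. This interval contains $Q_y$, so it is not contained in $\Omega$, and the mean of $\phi$ on it is at most $\lambda$. Hence
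\begin{equation}\label{carleson}
\sum_{y'\prec y}|Q_{y'}|\le n\sum_{y'\prec y}\phi(y')\le2n\lambda|Q_y| .
\end{equation}
Expand $F^q$ and order the intervals in each nonzero term by length. Using \eqref{carleson} $q-1$ times, we obtain
$$\sum_xF(x)^q\le\frac{q!}{n^q}\sum_{y_q\prec\dots\prec y_1}|Q_{y_q}|
\le\frac{q!}{n^q}(2n\lambda)^{q-1}\sum_y|Q_y|\le q!\,(2\lambda)^{q-1}\|\phi\|_1 .$$
Chebyshev's inequality and $q!\le q^q$ complete the proof.
\end{proof}

\begin{theorem}\label{th4}
The counting function has the following properties.
\begin{enumerate}
\item For every $f\in L^1_+(\mu)$ we have $\bN_n(f)=o(n\log\log n)$ a.e., and
$$\mu\left\{\sup_{n\ge4}\frac{\bN_n(f)}{n\log\log n}>\lambda\right\}\le\frac{120}\lambda\|f\|_1\qquad(\lambda>0).$$
\item There are absolute constants $c,C>0$ such that for every $K\ge4$
$$c\log\log K\le\sup_{\|f\|_1\le1}\sup_{\lambda>0}\lambda\cdot\mu\left\{\max_{n\le K}\frac{\bN_n(f)}n>\lambda\right\}\le C\log\log K .$$
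\item If $1\le\psi(n)=o(\log\log n)$, then there is $f\in L^1_+(\mu)$ such that
$$\limsup_n\frac{\bN_n(f)}{n\psi(n)}=\infty\quad\text{a.e.}$$
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Apply Lemma \ref{moment} with $n=2^m$ and $q_m=\lceil2\log(m+1)\rceil$ for $m\ge1$. Since $\sum2^{-q_m}<1$, outside a set of at most $3\|\phi\|_1/\lambda$ points we have $\bN_{2^m}(\phi)\le4q_m\lambda2^m$ for all $m$. For $n\ge4$ take $m=\lceil\log n\rceil$. Then $q_m\le5\log\log n$, so outside the same set
$$\bN_n(\phi)\le\bN_{2^m}(\phi)\le40\lambda\,n\log\log n .$$
This is the stated inequality on $\Z$.

We transfer it by Calder\'on's method \cite{C}. For bounded $f$ and $n\le K$, apply it to the sequence $f(T^kx)$ restricted to $0\le k\le H+K\|f\|_\infty$. Integrate in $x$, divide by $H$ and let $H\to\infty$. Monotone convergence then removes the restrictions on $f$ and $n$.

Finally, $\bN_n(f)\le An+\bN_n(f^{[A]})$ for every $A>0$. Hence
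$$\mu\left\{\limsup_n\frac{\bN_n(f)}{n\log\log n}>\lambda\right\}\le\frac{120}{\lambda}\|f^{[A]}\|_1,$$
and the right side tends to zero as $A\to\infty$.

(2) The upper bound follows from (1), using $\bN_n\le\bN_4$ for $n<4$. For the lower bound, let $L$ be a power of two and $0\le k\le L$. Lemmas \ref{block} and \ref{tower}, with $m=-k$ and $S=[-k,L-k)$, give $h\ge0$ such that
\begin{equation}\label{example}
\|h\|_1\le2^{-k},\qquad
\mu\left\{\max_{2^L\le n\le4^{L+k}}\frac{\bN_n(h)}n>\gamma2^{-k}\log(2L)\right\}\ge\frac1{64}.
\end{equation}
Take $k=0$ and the largest $L$ with $4^L\le K$. Then $\log(2L)\ge\frac12\log\log K$, as required.

(3) For each $k\ge1$ choose a power of two $L_k\ge k$ such that
$$k\psi(n)\le\gamma2^{-k-1}\log\log n\quad\text{for all }n\ge2^{L_k}.$$
Let $h_k$ be given by \eqref{example} with $L=L_k$, and put $f=\sum h_k\in L^1_+(\mu)$. For $n\le4^{L_k+k}$ we have $\log\log n\le2\log(2L_k)$. So for every $k$
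$$\mu\left\{\sup_{n\ge2^{L_k}}\frac{\bN_n(f)}{n\psi(n)}>k\right\}\ge\frac1{64}.$$
The points lying in infinitely many of these sets form a set of measure at least $1/64$, and the upper limit is infinite there. By \eqref{inv} and ergodicity it is infinite a.e.
\end{proof}

\end{document}
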